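\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde{\gamma}}
\DeclareMathOperator{\spt}{spt}

\title{An elementary approach to the entropic approximation of $\infty$-optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brizzi, Carlier and De Pascale proved that entropic penalizations of $L^p$ transport costs $\Gamma$-converge to the supremal cost as $p\to\infty$, and that their minimizers accumulate only at $\infty$-cyclically monotone plans. We give short, self-contained proofs of both results. For the second one, a single competitor and a one-variable inequality replace cyclical invariance and the factorization theorem behind it. The assumptions on the cost and on the penalization parameter are weakened at the same time.
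\end{abstract}

\medskip

\noindent\textbf{MS Classification:} 49Q22, 49J45.

\section{Introduction}\label{sec-intro}

In $L^\infty$ optimal transport, a plan is judged by the largest cost it incurs. This criterion ignores what happens below the top level of the cost, so there are often many optimal plans. Champion, De Pascale and Juutinen \cite{CDPJ} singled out those whose support is $\infty$-cyclically monotone, and obtained such plans as limits of $L^p$ optimal plans; see Jylh\"a \cite{Jyl} for more general costs.

\smallskip

With a view to computations by Sinkhorn's algorithm (see Cuturi \cite{Cuturi}), Brizzi, Carlier and De Pascale \cite{BCD} added to the $L^p$ problem an entropy term with weight $\eps_p$. Their main result has two parts, valid under suitable conditions on $\eps_p$: the penalized functionals $\Gamma$-converge to the supremal one \cite[Theorem 3.1]{BCD}, and cluster points of their minimizers are $\infty$-cyclically monotone \cite[Theorem 4.4]{BCD}.\footnote{Statement numbers refer to the arXiv version of \cite{BCD}.} The first part is proved with the block approximation of Carlier, Duval, Peyr\'e and Schmitzer \cite{CDPS}. The second lies deeper. Its only proof known to us is the original one, which uses the cyclical invariance of entropic minimizers, and an exponential estimate on their tensor powers, due to Bernton, Ghosal and Nutz \cite{BGN}. Cyclical invariance is in turn derived from the factorization of the optimal density by Schr\"odinger potentials, a theorem which requires either the structure theory of entropy minimizers (see \cite{FG} and \cite[Appendix A]{BGN}) or the solution of the dual problem (see for instance \cite{BDK}).

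\smallskip

The purpose of this note is to show that no information on the form of the minimizers is needed. We test minimality against the classical competitor which reroutes mass along a cycle. The rerouted mass is a sum of product measures, so it has a bounded density with respect to the product of the marginals. Because of this, \emph{the entropy increases by at most a constant independent of $p$}, and constants disappear when one takes $p$-th roots. The competitor is that of Gangbo and McCann \cite{GM} (see Ehrlacher, Lelotte and Nenna \cite{ELN} for a recent account), and the idea of combining it with $p\to\infty$ comes from the unpenalized argument of \cite{CDPJ}. What we add is the observation on the entropy, Lemma \ref{lem-entropy}. For the $\Gamma$-convergence, we keep the strategy of \cite{BCD} and shorten it. Only one marginal is discretized, as in Eckstein and Nutz \cite{EN}, a crude entropy bound suffices, and the two cases of \cite{BCD} merge into one. The convergence rates and the large deviations bound of \cite[Section 5]{BCD} are not addressed here.

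\smallskip

Notations are fixed in Section \ref{sec-prelim}. We prove $\Gamma$-convergence in Section \ref{sec-gamma} and the selection theorem in Section \ref{sec-icm}; these two sections are independent of each other. Section \ref{sec-sharp}, which is not needed for the proofs, shows that our conditions on $\eps_p$ are sharp.

\section{Setting and notations}\label{sec-prelim}

Let $\mu$ and $\nu$ be Borel probability measures on $\R^d$ with compact supports $X$ and $Y$, and let $c:X\times Y\to[0,\infty)$ be continuous. We endow $\Prob(X\times Y)$ with the weak star topology and denote by $\Pi(\mu,\nu)$ the closed subset of measures with marginals $\mu$ and $\nu$. The entropy of $\gamma\in\Pi(\mu,\nu)$ is
\[
H(\gamma):=\int_{X\times Y} f\log f\,d(\mu\otimes\nu)\quad\text{if } \gamma=f\,\mu\otimes\nu,
\]
and $H(\gamma):=+\infty$ if $\gamma$ has no density with respect to $\mu\otimes\nu$. It is nonnegative by Jensen's inequality. Given weights $\eps_p>0$, $p\ge1$, we set for $\gamma\in\Pi(\mu,\nu)$
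\[
J_{p,\eps_p}(\gamma):=\Big(\int c^p\,d\gamma+\eps_pH(\gamma)\Big)^{\frac1p},
\qquad
J_\infty(\gamma):=\Vert c\Vert_{L^\infty(\gamma)}=\max_{\spt\gamma}c,
\]
and we extend both functionals by $+\infty$ outside $\Pi(\mu,\nu)$. Our assumptions will be expressed through the two numbers
\[
\ell:=\limsup_{p\to\infty}\eps_p^{\frac1p}
\qquad\text{and}\qquad
v_\infty:=\inf_{\Pi(\mu,\nu)}J_\infty\ \ge\ \min_{X\times Y}c.
\]
For $g\in C(X\times Y)$, we let $\omega_g(\delta)$ be the supremum of $|g(x,y)-g(x',y)|$ over all $y\in Y$ and $x,x'\in X$ with $|x-x'|\le\delta$. It tends to $0$ with $\delta$.

Two elementary facts will be used. First, by the portmanteau theorem,
\begin{equation}\label{eq-open}
\liminf_p\gamma_p(O)\ge\gamma(O)>0\quad\text{if $\gamma_p\to\gamma$ and $O$ is an open set meeting $\spt\gamma$.}
\end{equation}
Second, since $u+w\le2\max\{u,w\}$, for nonnegative numbers $u_p,w_p$ one has
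\begin{equation}\label{eq-root}
\limsup_p\,(u_p+w_p)^{\frac1p}\le\max\Big\{\limsup_p u_p^{\frac1p},\ \limsup_p w_p^{\frac1p}\Big\}.
\end{equation}
Both hold equally along any sequence $p_n\to\infty$.

\section{$\Gamma$-convergence}\label{sec-gamma}

We begin with the convergence of the functionals.

\begin{thm}\label{th-gamma}
If $\ell\le v_\infty$, then $J_{p,\eps_p}$ $\Gamma$-converges to $J_\infty$ on $\Prob(X\times Y)$ as $p\to\infty$.
\end{thm}

\begin{proof}
As $\Pi(\mu,\nu)$ is closed, we only have to consider transport plans. Let $\gamma_p\to\gamma$ in $\Pi(\mu,\nu)$. If $0\le a<J_\infty(\gamma)$, then
\[
J_{p,\eps_p}(\gamma_p)\ge a\,\gamma_p(\{c>a\})^{\frac1p},
\]
and the right-hand side tends to $a$ by \eqref{eq-open}. This gives the $\Gamma$-liminf inequality.

Now fix $\gamma\in\Pi(\mu,\nu)$. By compactness, $X$ can be partitioned into at most $p$ Borel sets of diameter at most $\delta_p$, where $\delta_p\to0$ as $p\to\infty$. Let $\gamma_p$ be the plan associated with this partition by Lemma \ref{lem-resample} below. Then $\gamma_p\to\gamma$ and
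\[
J_{p,\eps_p}(\gamma_p)^p\le\big(J_\infty(\gamma)+\omega_c(\delta_p)\big)^p+p\,\eps_p.
\]
By \eqref{eq-root}, $\limsup_pJ_{p,\eps_p}(\gamma_p)\le\max\{J_\infty(\gamma),\ell\}=J_\infty(\gamma)$.
\end{proof}

\begin{rem}\label{rem-gamma}
In \cite[Theorem 3.1]{BCD}, it is assumed either that $\eps_p^{1/p}\to0$, or that $c\ge1+\lambda$ for some $\lambda\ge0$ and
\[
r_p:=\frac1p\log\Big(1+\eps_p\frac{\log p}{(1+\lambda)^p}\Big)\to0.
\]
In the first case $\ell=0$. In the second, $\eps_p^{1/p}\le(1+\lambda)e^{r_p}$ for $p\ge e$, so that $\ell\le1+\lambda\le v_\infty$. Theorem \ref{th-gamma} thus covers both cases, as well as the variant \cite[Remark 3.3]{BCD} in which only $v_\infty\ge1+\lambda$ is required.
\end{rem}

The recovery plans were obtained by resampling $x$ inside its cell while leaving $y$ untouched. This is a one-sided form of the block approximation of \cite{CDPS}; compare \cite{EN}.

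\begin{lem}\label{lem-resample}
Let $\gamma\in\Pi(\mu,\nu)$ and let $A_1,\dots,A_N$ be a Borel partition of $X$ into sets of diameter at most $\delta$. There is $\gamma^\delta\in\Pi(\mu,\nu)$ such that, for all $g\in C(X\times Y)$,
\[
H(\gamma^\delta)\le N,\qquad
J_\infty(\gamma^\delta)\le J_\infty(\gamma)+\omega_c(\delta),\qquad
\Big|\int g\,d(\gamma^\delta-\gamma)\Big|\le\omega_g(\delta).
\]
\end{lem}

\begin{proof}
Discard the $\mu$-negligible cells and set
\[
\gamma^\delta:=\sum_i\mu(\,\cdot\,|A_i)\otimes\gamma(A_i\times\cdot\,).
\]
The measures $\gamma(A_i\times\cdot\,)$ have mass $\mu(A_i)$ and add up to $\nu$. Hence $\gamma^\delta\in\Pi(\mu,\nu)$, and $\gamma^\delta$ has a density $f$ with $f\le1/\mu(A_i)$ on $A_i\times Y$. Therefore
\[
H(\gamma^\delta)=\int\log f\,d\gamma^\delta\le\int f\,d\gamma^\delta\le\sum_i\frac{\gamma^\delta(A_i\times Y)}{\mu(A_i)}\le N.
\]
Let $(\xi,\eta)$ have law $\gamma$ and, given $(\xi,\eta)$ with $\xi\in A_i$, draw $\xi'$ from $\mu(\,\cdot\,|A_i)$. Then $(\xi',\eta)$ has law $\gamma^\delta$ and $|\xi'-\xi|\le\delta$ almost surely, which gives the other two inequalities.
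\end{proof}

\section{Selection of $\infty$-cyclically monotone plans}\label{sec-icm}

The following notion is taken from \cite{CDPJ,Jyl}. Indices are understood modulo $k$.

\begin{defi}
A plan $\gamma$ is $\infty$-cyclically monotone if, for every $k\ge1$ and all points $(x_1,y_1),\dots,(x_k,y_k)$ of $\spt\gamma$,
\[
\max_{1\le i\le k}c(x_i,y_i)\le\max_{1\le i\le k}c(x_i,y_{i+1}).
\]
\end{defi}

All we need to know about the entropy is that it increases by a bounded amount when one removes any mass and adds mass of bounded density.

\begin{lem}\label{lem-entropy}
Let $\gamma,\tg\in\Pi(\mu,\nu)$ with $H(\gamma)<\infty$. If $\tg\le\gamma+M\,\mu\otimes\nu$ for some $M\ge0$, then $H(\tg)\le H(\gamma)+M+1$.
\end{lem}

\begin{proof}
For $s\ge0$ and $0\le t\le s+M$, we have
\[
t\log t-s\log s=\int_s^t(1+\log r)\,dr\le Mt+1.
\]
Indeed, if $t\ge s$ the integrand is at most $r\le t$ and $t-s\le M$, while if $t<s$ the integral is at most $\int_0^1(-\log r)\,dr=1$. Take for $s$ and $t$ the densities of $\gamma$ and $\tg$, and integrate with respect to $\mu\otimes\nu$.
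\end{proof}

We can now prove the selection theorem.

\begin{thm}\label{th-selection}
Let $\gamma_p$ minimize $J_{p,\eps_p}$ and let $\gamma_\infty$ be a cluster point of $(\gamma_p)$ as $p\to\infty$. For every $k\ge1$ and all points $(x_1,y_1),\dots,(x_k,y_k)$ of $\spt\gamma_\infty$,
\begin{equation}\label{eq-cycle}
\max_{1\le i\le k}c(x_i,y_i)\le\max\Big\{\ell,\ \max_{1\le i\le k}c(x_i,y_{i+1})\Big\}.
\end{equation}
In particular, $\gamma_\infty$ is $\infty$-cyclically monotone whenever $\ell\le\min_{X\times Y}c$.
\end{thm}

\begin{proof}
By cyclic symmetry, it is enough to show that $a\le\max\{\ell,b\}$ whenever $0\le a<c(x_1,y_1)$ and $b>\max_ic(x_i,y_{i+1})$. Choose open neighborhoods $U_i$ of $x_i$ and $V_i$ of $y_i$ such that
\[
c>a\ \text{ on } U_1\times V_1,\qquad c<b\ \text{ on each } U_i\times V_{i+1}.
\]
By \eqref{eq-open}, there is $m>0$ such that $\gamma_p(U_i\times V_i)\ge m$ for all $i$, along a sequence $p\to\infty$. For such a $p$, let $\pi_i:=\gamma_p(\,\cdot\,|U_i\times V_i)$ and let $\mu_i,\nu_i$ be the marginals of $\pi_i$. We have $m\pi_i\le\gamma_p$, hence $m\mu_i\le\mu$ and $m\nu_i\le\nu$. It follows that
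\[
\tg_p:=\gamma_p+\frac mk\sum_{i=1}^k\big(\mu_i\otimes\nu_{i+1}-\pi_i\big)
\qquad\text{satisfies}\qquad
0\le\tg_p\le\gamma_p+\frac1m\,\mu\otimes\nu.
\]
Both marginals of the sum vanish, so $\tg_p\in\Pi(\mu,\nu)$. Moreover $H(\gamma_p)<\infty$, because $J_{p,\eps_p}(\mu\otimes\nu)<\infty$. The minimality of $\gamma_p$ and Lemma \ref{lem-entropy} now give
\[
0\le\int c^p\,d(\tg_p-\gamma_p)+\eps_p\big(H(\tg_p)-H(\gamma_p)\big)
\le m\,b^p-\frac mk\,a^p+\Big(\frac1m+1\Big)\eps_p.
\]
Thus $a^p\le k\,b^p+C\eps_p$, where $C=k(1+m)/m^2$ does not depend on $p$. Taking $p$-th roots and using \eqref{eq-root}, we obtain $a\le\max\{\ell,b\}$.
\end{proof}

\begin{rem}\label{rem-selection}
In \cite[Theorem 4.4]{BCD}, it is assumed either that $c>0$ and $\eps_p^{1/p}\to0$, or that $c\ge1+\lambda$ for some $\lambda\ge0$ and $\eps_p=o(p(1+\lambda)^p)$. These give $\ell=0$ and $\ell\le1+\lambda$ respectively, so $\ell\le\min_{X\times Y}c$ in both cases. Theorem \ref{th-selection} shows in addition that the positivity of $c$ can be dropped in the first case, and that in the second the weaker condition $r_p\to0$ of Remark \ref{rem-gamma} is enough.
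\end{rem}

\begin{rem}
Minimality was tested against one competitor only. The proof therefore also applies to plans $\gamma_p$ which minimize $J_{p,\eps_p}^p$ up to an error $O(\eps_p)$, although such plans need not be cyclically invariant.
\end{rem}

\section{Sharpness of the assumptions}\label{sec-sharp}

In this section we use Pinsker's inequality (see \cite[Lemma 2.5]{Tsy}), which states that $|\gamma(E)-\mu\otimes\nu(E)|^2\le H(\gamma)/2$ for every plan $\gamma$ and every Borel set $E$. In particular, plans whose entropy tends to $0$ converge to $\mu\otimes\nu$. Apart from a trivial case, the condition of Theorem \ref{th-gamma} is necessary.

\begin{prop}
Assume that $\Pi(\mu,\nu)\ne\{\mu\otimes\nu\}$. If $J_{p,\eps_p}$ $\Gamma$-converges to $J_\infty$, then $\ell\le v_\infty$.
\end{prop}

\begin{proof}
Let $\gamma\ne\mu\otimes\nu$ be a plan and let $(\gamma_p)$ be a recovery family for $\gamma$. By Pinsker's inequality, $\liminf_pH(\gamma_p)>0$, so
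\[
J_\infty(\gamma)\ge\limsup_pJ_{p,\eps_p}(\gamma_p)\ge\limsup_p\big(\eps_pH(\gamma_p)\big)^{\frac1p}\ge\ell.
\]
Since also $J_\infty(\mu\otimes\nu)=\max_{X\times Y}c\ge J_\infty(\gamma)\ge\ell$, we get $v_\infty\ge\ell$.
\end{proof}

Finally, the condition $\ell\le\min_{X\times Y}c$ of Theorem \ref{th-selection} cannot be replaced by $\ell\le v_\infty$. This confirms a doubt expressed in \cite[Remark 4.5]{BCD}.

\begin{ex}
Let $\mu$ and $\nu$ be uniform on $X=\{1,2,3\}$ and $Y=\{1,2\}$, let $\eps_p=1$, fix $0<s<t<1$, and set
\[
c(1,1)=c(2,2)=s,\qquad c(1,2)=c(2,1)=t,\qquad c(3,1)=c(3,2)=1.
\]
Then $\ell=v_\infty=1$. The set $\{3\}\times Y$ contributes $1/3$ to $\int c^p\,d\gamma$ for every plan $\gamma$. Comparing the minimizer $\gamma_p$ with $\mu\otimes\nu$ therefore gives $H(\gamma_p)\le t^p$, so that $\gamma_p\to\mu\otimes\nu$. This limit is not $\infty$-cyclically monotone, as the points $(1,2)$ and $(2,1)$ show. Note that $\min_{X\times Y}c=s$ may be taken as close to $\ell$ as we wish.
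\end{ex}

\begin{thebibliography}{99}

\bibitem{BGN}
E.~Bernton, P.~Ghosal and M.~Nutz.
Entropic optimal transport: geometry and large deviations.
\emph{Duke Math. J.}, 171:3363--3400, 2022.

\bibitem{BCD}
C.~Brizzi, G.~Carlier and L.~De~Pascale.
Entropic approximation of $\infty$-optimal transport problems.
\emph{Appl. Math. Optim.}, 90, article 10, 2024. arXiv:2302.11896.

\bibitem{BDK}
C.~Brizzi, L.~De~Pascale and A.~Kausamo.
A regularized transportation cost stemming from entropic approximation.
arXiv:2501.03906, 2025.

\bibitem{CDPS}
G.~Carlier, V.~Duval, G.~Peyr\'e and B.~Schmitzer.
Convergence of entropic schemes for optimal transport and gradient flows.
\emph{SIAM J. Math. Anal.}, 49:1385--1418, 2017.

\bibitem{CDPJ}
T.~Champion, L.~De~Pascale and P.~Juutinen.
The $\infty$-Wasserstein distance: local solutions and existence of optimal transport maps.
\emph{SIAM J. Math. Anal.}, 40:1--20, 2008.

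\bibitem{Cuturi}
M.~Cuturi.
Sinkhorn distances: lightspeed computation of optimal transport.
\emph{Advances in Neural Information Processing Systems}, 26, 2013.

\bibitem{EN}
S.~Eckstein and M.~Nutz.
Convergence rates for regularized optimal transport via quantization.
\emph{Math. Oper. Res.}, 49, 2024. arXiv:2208.14391.

\bibitem{ELN}
V.~Ehrlacher, R.~Lelotte and L.~Nenna.
A land of monotone plenty, bis repetita: from classical to weak optimal transport.
arXiv:2606.19516, 2026.

\bibitem{FG}
H.~F\"ollmer and N.~Gantert.
Entropy minimization and Schr\"odinger processes in infinite dimensions.
\emph{Ann. Probab.}, 25:901--926, 1997.

\bibitem{GM}
W.~Gangbo and R.~J.~McCann.
The geometry of optimal transportation.
\emph{Acta Math.}, 177:113--161, 1996.

\bibitem{Jyl}
H.~Jylh\"a.
The $L^\infty$ optimal transport: infinite cyclical monotonicity and the existence of optimal transport maps.
\emph{Calc. Var. Partial Differential Equations}, 52:303--326, 2015.

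\bibitem{Tsy}
A.~B.~Tsybakov.
\emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\end{thebibliography}

\end{document}
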